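\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\Ov}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\title{Weak solutions to a compressible viscous model\\ with a general non-monotone pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuity equation coupled with $\pt\vu+\nabla\pi(\vr)=\Delta\vu$ on the torus. In three dimensions we construct renormalized weak solutions, for arbitrary data of finite energy, whenever the pressure is locally Lipschitz and grows at least like $\vr^{14/13}$. Neither monotonicity, nor an upper bound on $\pi$, nor a growth condition on its derivatives is needed. The previous result for general pressures, due to Chaudhuri, Mucha and Pokorn\'y, required $\pi\sim\vr^\gamma$ with $\gamma\ge 6/5$ and bounds on two derivatives. In dimension $d\ge3$ our exponent is $(6d-4)/(5d-2)$. The proof does not rely on square integrability of the density. We use the sum of the forward and backward heat potentials of the pressure to show that the density stays bounded along most particle paths.
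\end{abstract}

\tableofcontents

\section{Introduction}

The main obstacle in constructing weak solutions for compressible viscous fluids is the possible oscillation of the density. If the pressure increases with the density, oscillations are damped, and the theory of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} makes use of this. If the pressure decreases on arbitrarily distant intervals, oscillations may be amplified, at a rate that is unbounded for large densities. Bresch and Jabin \cite{BJ} handled such laws by means of weights which discard the particles with the worst history. Their method needs a square integrable density and a growth bound on the derivative of the pressure.

Chaudhuri, Mucha and Pokorn\'y \cite{CMP} examined these questions for the model
\begin{align}
&\pt\vr+\Div(\vr\vu)=0,\label{eq:1}\\
&\pt\vu+\nabla\pi(\vr)=\Delta\vu,\label{eq:2}
\end{align}
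where $\vr\ge0$ is the density, $\vu$ the velocity and $\pi$ the pressure. Their main theorem, on $\mathbb T^3$, concerns laws comparable to $\vr^\gamma$ that satisfy
\begin{equation}\label{eq:old}
|\pi'(\vr)|\le C\vr^{\gamma-1},\qquad |\pi''(\vr)|\le C\vr^{\gamma-2}\qquad\text{for }\vr>1 .
\end{equation}
It asserts existence for $\gamma\ge6/5$, and for $\gamma>1$ in the special case of a compactly supported perturbation of an increasing law with these bounds. The value $6/5$ is the point at which their estimate $\vr\in L^{5\gamma/3}$ reaches $L^2$.

We lower the threshold for general pressures from $6/5$ to $14/13$, and we remove both \eqref{eq:old} and the upper bound on $\pi$. The gain comes from the sign of the pressure. Up to a solution of the heat equation, the velocity is the gradient of a supercaloric function. Such a function has a majorant with a square integrable time derivative, and we show that the fluid crosses the high level sets of this majorant only rarely. The limit density is then an increasing limit of bounded solutions of \eqref{eq:1}. These solutions give its renormalization, and they also supply the weights for the compactness argument.

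Our approximate solutions are smooth and solve \eqref{eq:1}--\eqref{eq:2} exactly, with a truncated pressure. No result of \cite{CMP} or \cite{BJ} is used in the proofs.

\section{Assumptions, main results and idea of the proof}

Let $d\ge2$ and $0<T<\infty$. The torus $\Td$ has unit volume, and $Q=(0,T)\times\Td$. We write $\av{f}=\int_{\Td}f$, $\iint f=\int_Qf$, $\|f\|_p=\|f\|_{L^p(Q)}$ and $D_t=\pt+\vu\cdot\nabla$.

The pressure is a function $\pi\in C([0,\infty))$ with two properties. The first is the lower bound
\begin{equation}\label{P1}
\liminf_{r\to\infty}\frac{\pi(r)}{r^\gamma}>0,\qquad\text{where}\quad \gamma>1\quad\text{and}\quad\gamma\ge\frac{6d-4}{5d-2}.
\end{equation}
For $d=3$ this means $\gamma\ge14/13$, and for $d=2$ it means $\gamma>1$. The second is that for every $R>0$ there is $L_R\ge0$ with
\begin{equation}\label{P2}
\pi(s)-\pi(r)\ge-L_R(s-r)\qquad\text{for }0\le r\le s\le R .
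\end{equation}
Every locally Lipschitz law and every continuous non-decreasing law satisfies \eqref{P2}, and $L_R$ may grow arbitrarily fast. Admissible examples for $d=3$ are $r^{14/13}(2+\sin e^r)$ and $e^r(2+\sin r^2)$. The pressure potential is
\[
\Pi(r)=r\int_1^r\frac{\pi(s)}{s^2}\,ds,\qquad \Pi(0)=-\pi(0);
\]
it is continuous on $[0,\infty)$.

We fix two auxiliary exponents. For $d\ge3$ let $a=\frac{d+2}{d-2}$. For $d=2$ let $a\ge1$ be any number with $\frac{2a+4}{2a+3}\le\gamma$. In both cases \eqref{P1} gives
\begin{equation}\label{theta}
\frac1\gamma\le\frac{3+\theta}{4},\qquad\text{where}\quad\theta:=\frac a{a+2}\in(0,1).
\end{equation}
For $d=3$ we have $a=5$ and $\theta=5/7$.

\subsection{Definition of weak solution}

The initial data satisfy
\begin{equation}\label{id}
0\le\vr_0\in L^1(\Td),\qquad \vu_0\in L^2(\Td),\qquad E_0:=\int_{\Td}\Big(\frac12|\vu_0|^2+\Pi(\vr_0)\Big)dx<\infty .
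\end{equation}
By \eqref{P1} this implies $\vr_0\in L^\gamma(\Td)$.

\begin{df}\label{d:weak}
A pair
\[
0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\Td)),\qquad \vu\in L^2(0,T;W^{1,2}(\Td))\cap C_{\rm weak}([0,T];L^2(\Td)),
\]
with $\vr\vu,\ \pi(\vr)\in L^1(Q)$, is a weak solution to \eqref{eq:1}--\eqref{eq:2} if it has the following properties.
\begin{itemize}[leftmargin=*]
\item For every $\phi\in C^1_c([0,T)\times\Td)$, the identity
\begin{equation}\label{w:ren}
\iint\Big(\beta(\vr)D_t\phi-\big(\vr\beta'(\vr)-\beta(\vr)\big)\phi\Div\vu\Big)=-\int_{\Td}\beta(\vr_0)\phi(0)
\end{equation}
holds for $\beta(r)=r$, and for all $\beta\in C^1([0,\infty))$ such that $\beta$ and $r\beta'(r)$ are bounded.
\item For every vector field $\boldsymbol\varphi\in C^1_c([0,T)\times\Td)$,
\begin{equation}\label{w:vel}
\iint\big(\vu\cdot\pt\boldsymbol\varphi+\pi(\vr)\Div\boldsymbol\varphi-\nabla\vu:\nabla\boldsymbol\varphi\big)=-\int_{\Td}\vu_0\cdot\boldsymbol\varphi(0).
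\end{equation}
\item For every $\tau\in[0,T]$,
\begin{equation}\label{w:en}
\int_{\Td}\Big(\frac12|\vu|^2+\Pi(\vr)\Big)(\tau)+\int_0^\tau\!\!\int_{\Td}|\nabla\vu|^2\le E_0 .
\end{equation}
\end{itemize}
\end{df}

\begin{rmk}
The definition in \cite{CMP} lists $\vu\in C([0,T];L^2)$. The bound $\pi(\vr)\in L^{5/3}$ derived there yields weak continuity only, and we have not found a separate argument for strong continuity in that paper. We work in the weakly continuous class and claim strong continuity only at $t=0$. All the other requirements of \cite{CMP} are contained in Definition \ref{d:weak}.
\end{rmk}

\subsection{Existence results}

Adding a constant $c$ to $\pi$ leaves the equations unchanged. It adds $c(\vr-1)$ to $\Pi(\vr)$, and the integral of this term is conserved. We may therefore assume from now on that
\begin{equation}\label{norm}
\pi(r)\ge c_0(1+r)^\gamma\qquad\text{for all }r\ge0,\quad\text{with }c_0>0 .
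\end{equation}
For $n\in\mathbb N$ choose $\pi_n\in C^\infty([0,\infty))$, constant on $[n+1,\infty)$, such that
\begin{equation}\label{pin}
\pi(\min\{r,n\})\le\pi_n(r)\le\pi(\min\{r,n\})+\frac1n .
\end{equation}
Its potential $\Pi_n$ satisfies $|\Pi_n(r)-\Pi(r)|\le|r-1|/n$ on $[0,n]$. Choose also smooth data with
\begin{equation}\label{idn}
\begin{gathered}
0<\vr_{0,n}\le n,\qquad\vr_{0,n}\to\vr_0\ \text{ in }L^\gamma,\qquad\vu_{0,n}\to\vu_0\ \text{ in }L^2,\\
\int_{\Td}\Pi_n(\vr_{0,n})\to\int_{\Td}\Pi(\vr_0).
\end{gathered}
\end{equation}
For $\vr_{0,n}$ one can take a sufficiently fine mollification of $\min\{\max\{\vr_0,1/n\},n\}$. Dominated convergence applies to these truncations, since $\Pi$ is bounded on $[0,1]$ and increasing on $[1,\infty)$.

The first theorem contains the estimates on which everything else rests.

\begin{thm}\label{th:n}
Assume \eqref{P1}, \eqref{id} and \eqref{norm}--\eqref{idn}. For every $n$, the system \eqref{eq:1}--\eqref{eq:2} with pressure $\pi_n$ and data $(\vr_{0,n},\vu_{0,n})$ has a smooth solution $(\vr_n,\vu_n)$ on $\Ov Q$ with $\vr_n>0$. Let $X_n(t,y)$ be the flow of $\vu_n$. There is a constant $C$, independent of $n$, with the following properties.
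\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item We have
\begin{equation}\label{main-est}
\iint\pi_n(\vr_n)\big(1+\min\{\vr_n,n\}\big)^{\theta\gamma}+\iint_{\{\vr_n\le n\}}\vr_n|\vu_n|\le C .
\end{equation}
\item Put $K_j=j\exp(j^2e^j)$ for $j\in\mathbb N$. For $n>K_j$ there are measurable sets $S_{n,j}\subset\Td$, increasing in $j$, such that
\begin{equation}\label{confine}
\sup_{y\in S_{n,j}}\ \sup_{0\le t\le T}\vr_n(t,X_n(t,y))\le K_j,\qquad \int_{\Td\setminus S_{n,j}}\vr_{0,n}\le Cj^{\frac1\gamma-1}.
\end{equation}
\end{enumerate}
\end{thm}

Our main result follows by letting $n\to\infty$.

\begin{thm}\label{th:main}
Let $d\ge2$, let $\pi\in C([0,\infty))$ satisfy \eqref{P1} and \eqref{P2}, and let the data satisfy \eqref{id}. Then \eqref{eq:1}--\eqref{eq:2} has a weak solution in the sense of Definition \ref{d:weak}. Moreover,
\[
\vr\in C([0,T];L^1(\Td)),\qquad\pi(\vr)\vr^{\theta\gamma}\in L^1(Q),\qquad \vu(t)\to\vu_0\ \text{ in }L^2(\Td)\ \text{ as }t\to0 .
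\]
In particular, on $\mathbb T^3$ weak solutions exist for every locally Lipschitz pressure with $\liminf_{r\to\infty}r^{-14/13}\pi(r)>0$.
\end{thm}

For $d=3$ we obtain $\vr\in L^{12\gamma/7}(Q)$, which improves the exponent $5\gamma/3$ of \cite{CMP}. This gives $\vr\in L^2$ only for $\gamma\ge7/6$, so the range $14/13\le\gamma<7/6$ lies below the $L^2$ threshold even with the better estimate. The exponent in \eqref{P1} is smaller than $6/5$ in every dimension.

We do not claim that $14/13$ is optimal. For $d=3$ and $1<\gamma<14/13$, the case of a general pressure remains open. In that range we add nothing to the statement of \cite{CMP} on compactly supported perturbations of increasing laws, which follows the method of Feireisl \cite{F02}.

The closest earlier result is that of \cite{CMP}, but related systems offer a useful comparison. For the three-dimensional Navier--Stokes equations with $\pi=\vr^\gamma$, the classical ranges are $\gamma\ge9/5$ \cite{Lions} and $\gamma>3/2$ \cite{FNP}. The recent preprints of Hong, Peng and Zhu \cite{HPZ} and of Liu and Zhang \cite{LZ} reach $\gamma>4/3$ and $\gamma>9/8$, and both use the monotonicity of the pressure. For general non-monotone laws, Bresch and Jabin \cite{BJ} require $\gamma>9/5$ and a polynomial bound on $\pi'$.

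If $\pt\vu$ is dropped from \eqref{eq:2}, the effective viscous flux is constant in space and more is known. Bresch and Jabin \cite{BJ2} treat a system of this type for $\gamma>1$. Szlenk \cite{Sz} proves existence and uniqueness for bounded initial densities without growth conditions on $\pi'$, by bounding the density along every particle path. For \eqref{eq:2} the flux is not known to be bounded, and \eqref{confine} takes the place of that bound.

\subsection{The idea of the proof of Theorem \ref{th:n}}

Let $d=3$, and let $P$ denote the pressure as a function of $(t,x)$.
\begin{itemize}[leftmargin=*]
\item[--] \textbf{Forward potential.} We write $\vu=e^{t\Delta}\vu_0-\nabla\psi$, where $\pt\psi-\Delta\psi=P\ge0$. Adding a suitable caloric function to $\psi$ gives $\zeta\ge2$ with $|\vu|^2/\zeta\in L^2$. Testing the equation for $\vr^\gamma$ by $1/\zeta$ then gives $\vr^\gamma/\zeta\in L^2$. Thus the density is well controlled wherever $\zeta$ is not large. The use of a potential of the effective flux to control the density goes back to Kazhikhov and Shelukhin \cite{KS}.

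\item[--] \textbf{Backward potential.} We have no $L^2$ bound on $\pt\zeta$. Adding the backward heat potential of $P$ produces a majorant $\Psi\ge\zeta$ with $\pt\Psi,\nabla^2\Psi\in L^2$. This device comes from Pierre's work on parabolic capacity \cite{Pi}. Here it yields
\[
\iint P\Psi^5+\iint P\,\frac{|\nabla\Psi|^2}{\Psi}\le C,\qquad\text{and hence}\qquad \vr^\gamma\in L^{12/7}.
\]

\item[--] \textbf{Particle paths.} These bounds control $\iint\vr\,|D_t\log\Psi|$ as soon as $\frac1\gamma\le\frac12+\frac14\cdot\frac{12}7=\frac{13}{14}$. So $\Psi$ stays bounded along most paths, and then so does $\vr$. Avoidance of small sets by most trajectories is a familiar idea for incompressible flows; see \cite{Ai,RS}.
\end{itemize}

\subsection{The idea of the proof of Theorem \ref{th:main}}

\begin{itemize}[leftmargin=*]
\item[--] \textbf{Renormalization.} The mass starting in $S_{n,j}$ forms a bounded solution of the continuity equation. In the limit we obtain bounded solutions $m_j\uparrow\vr$, to which the theory of DiPerna and Lions \cite{DL} applies.

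\item[--] \textbf{Oscillations.} We measure them by the Jensen defect $f$ of the bounded convex function $1/(1+r)$. The effective viscous flux identity of \cite{Lions} gives $D_tf\le\Lambda f$. The coefficient $\Lambda$ is integrable on every set where the \emph{limit} density is bounded. This is why the growth of $L_R$ plays no role.

\item[--] \textbf{Weights.} The function $(2m_j-\vr)_+$ is transported and vanishes where $\vr$ is large. We use it as a weight and conclude that $f=0$. Weights were introduced in \cite{BJ} and were combined with a convex defect in \cite{CMP}. Our logarithmic form of Gronwall's argument is modelled on \cite{CDL}.
\end{itemize}

\section{Proof of Theorem \ref{th:n}}

\subsection{Existence for fixed $n$ and the energy estimate}

The smooth solution is constructed in Section \ref{A:exist}. In the present section we omit the index $n$ on $\vr_n$, $\vu_n$ and $X_n$, and we put $P=\pi_n(\vr)>0$. Constants do not depend on $n$.

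For $\beta\in C^1([0,\infty))$ and smooth $\phi$, equation \eqref{eq:1} gives
\begin{equation}\label{ren}
\Big[\int_{\Td}\beta(\vr)\phi\Big]_0^T=\iint\beta(\vr)D_t\phi-\iint\big(\vr\beta'(\vr)-\beta(\vr)\big)\phi\Div\vu .
\end{equation}
The mass is conserved. Since $r\Pi_n'-\Pi_n=\pi_n$, we also have the energy equality
\begin{equation}\label{en-n}
\frac{d}{dt}\int_{\Td}\Big(\frac12|\vu|^2+\Pi_n(\vr)\Big)+\int_{\Td}|\nabla\vu|^2=0 .
\end{equation}
By \eqref{norm} and \eqref{pin}, $\Pi_n\ge-C$ on $[0,1]$, and $\Pi_n(r)\ge\frac{c_0}{\gamma-1}r(\min\{r,n\}^{\gamma-1}-1)$ for $r\ge1$. Therefore
\begin{equation}\label{en-b}
\sup_t\int_{\Td}\Big(|\vu|^2+\vr+\vr\min\{\vr,n\}^{\gamma-1}\Big)+\|\nabla\vu\|_2^2\le C .
\end{equation}

\subsection{Uniform estimates}

We use the norm
\[
\|f\|_V=\sup_t\|f(t)\|_{W^{1,2}(\Td)}+\|f\|_{L^2(0,T;W^{2,2}(\Td))}.
\]
By \eqref{eq:2},
\begin{equation}\label{psi}
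\vu=\vh-\nabla\psi,\qquad \vh(t)=e^{t\Delta}\vu_{0,n},\qquad\psi(t)=\int_0^te^{(t-s)\Delta}P(s)\,ds\ge0 ,
\end{equation}
so that $\pt\psi-\Delta\psi=P$.

\subsubsection{The forward potential}

\begin{lemma}\label{l:psi}
We have $\|P\|_1+\|\psi\|_V\le C$.
\end{lemma}

\begin{proof}
Let $\tilde\psi=\psi-\av\psi$. Since $\nabla\psi=\vh-\vu$, the bound \eqref{en-b} gives $\|\tilde\psi\|_V\le C$. As $\av\psi(t)=\int_0^t\av P$, it remains to bound $\|P\|_1$.

Take $\beta(r)=r/(1+r)$. By Jensen's inequality, $\av{\beta(\vr)}\le\beta(\av\vr)\le1-2\kappa$ for some $\kappa>0$ independent of $n$. Where $\vr\ge1/\kappa$ we have $\beta(\vr)\ge1-\kappa$, and elsewhere $P\le C$. Hence
\[
\kappa\iint P-C\le\iint P\big(\beta(\vr)-\av{\beta(\vr)}\big)=\iint\beta(\vr)\big(P-\av P\big)=\iint\beta(\vr)\big(\pt\tilde\psi-\Delta\psi\big).
\]
By \eqref{ren},
\[
\iint\beta(\vr)\pt\tilde\psi=\Big[\int_{\Td}\beta(\vr)\tilde\psi\Big]_0^T-\iint\beta(\vr)\,\vu\cdot\nabla\psi+\iint\big(\vr\beta'(\vr)-\beta(\vr)\big)\tilde\psi\Div\vu .
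\]
All these terms are bounded, because $\beta$ and $r\beta'$ are bounded.
\end{proof}

We shall need a classical inequality (cf.\ \cite{LV}). For smooth $f>0$ on $\Td$,
\[
\int_{\Td}\frac{(\partial_kf)^4}{f^2}=3\int_{\Td}\frac{(\partial_kf)^2}{f}\,\partial_k^2f .
\]
The Cauchy--Schwarz inequality then gives, for smooth $f>0$ on $\Ov Q$,
\begin{equation}\label{L4}
\Big\|\frac{|\nabla f|^2}{f}\Big\|_2\le C\|\nabla^2f\|_2 .
\end{equation}

\begin{lemma}\label{l:zeta}
There is a smooth function $\zeta\ge2$ with $\pt\zeta-\Delta\zeta=P$ and
\begin{equation}\label{zeta}
\|\zeta\|_V+\Big\|\frac{|\vu|^2+|\nabla\zeta|^2}{\zeta}\Big\|_2\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $F_{ik}=\partial_k\Delta^{-1}(u^i_{0,n}-\av{u^i_{0,n}})$, so that $F$ is bounded in $W^{1,2}(\Td)$. Define
\[
H=e^{t\Delta}\big(2\sqrt{1+|F|^2}\big),\qquad H_{ik}=H+e^{t\Delta}F_{ik},\qquad \zeta=H+\psi .
\]
The heat semigroup preserves order, so $H\ge2$ and $\frac12H\le H_{ik}\le\frac32H$. The functions $H$, $H_{ik}$ and $\zeta$ are positive, bounded in $V$, and not larger than $\frac32\zeta$. By \eqref{psi},
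\[
u^i=\av{u^i_{0,n}}+\sum_k\partial_k(H_{ik}-H)-\partial_i(\zeta-H).
\]
Applying \eqref{L4} to each of these functions gives \eqref{zeta}.
\end{proof}

\subsubsection{The backward potential}

Set
\[
\Psi(t)=\zeta(t)+\int_t^Te^{(s-t)\Delta}P(s)\,ds .
\]
Since $P\ge0$, we have $\Psi\ge\zeta\ge2$. The pressure cancels in the equation for $\Psi$:
\[
\pt\Psi+\Delta\Psi=2\Delta\zeta,\qquad\Psi(T)=\zeta(T).
\]
After reversing time, this is a heat equation with source bounded in $L^2(Q)$ and datum bounded in $W^{1,2}(\Td)$. The standard energy estimate and \eqref{L4} give
\begin{equation}\label{Psi}
\|\Psi\|_V+\|\pt\Psi\|_2+\Big\|\frac{|\nabla\Psi|^2}{\Psi}\Big\|_2\le C .
\end{equation}
Moreover,
\begin{equation}\label{Psi2}
\sup_t\|\Psi(t)\|_{L^{a+1}(\Td)}+\|\Psi\|_{2a}\le C .
\end{equation}
For $d=2$ this follows from Sobolev's embedding. For $d\ge3$ we use in addition that $a+1=\frac{2d}{d-2}$, and the Gagliardo--Nirenberg inequality $\|f\|_{L^{2a}}^{2a}\le C\|f\|_{W^{1,2}}^{2a-2}\|f\|_{W^{2,2}}^2$ on $\Td$.

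\subsubsection{Weighted pressure estimates}

Let $b_n(r)=\big(1+\frac{nr}{n+r}\big)^\gamma$ and $b=b_n(\vr)$. Note that $\frac12\min\{r,n\}\le\frac{nr}{n+r}\le\min\{r,n\}$ and $0\le rb_n'\le\gamma b_n$. Together with \eqref{norm} and \eqref{pin}, this gives
\begin{equation}\label{b}
1\le b\le\frac P{c_0},\qquad 1+\min\{\vr,n\}\le2b^{1/\gamma},\qquad|\vr b_n'(\vr)-b|\le\gamma b .
\end{equation}

\begin{lemma}\label{l:weighted}
We have
\begin{equation}\label{three}
\iint\frac{Pb}{\Psi^2}\le C,\qquad\iint P\Psi^a\le C,\qquad\iint P\,\frac{|\nabla\Psi|^2}{\Psi}\le C .
\end{equation}
Consequently,
\begin{equation}\label{gain}
\iint Pb^\theta+\iint b^{1+\theta}+\iint\frac{b^2}{\Psi^2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
\emph{First estimate.} Use \eqref{ren} with $\beta=b_n$ and $\phi=1/\zeta$. Since
\[
D_t\frac1\zeta=-\frac{P+\Delta\zeta+\vu\cdot\nabla\zeta}{\zeta^2},
\]
we obtain
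\[
\iint\frac{Pb}{\zeta^2}+\int_{\Td}\frac b\zeta(T)=\int_{\Td}\frac b\zeta(0)-\iint\frac b\zeta\,\frac{\Delta\zeta+\vu\cdot\nabla\zeta}{\zeta}-\iint\frac{\vr b_n'(\vr)-b}{\zeta}\Div\vu .
\]
By \eqref{idn}, \eqref{en-b}, \eqref{zeta} and \eqref{b}, the right-hand side is at most $C+C\|b/\zeta\|_2$. The left-hand side is at least $c_0\|b/\zeta\|_2^2$. Hence both sides are bounded, and the estimate follows from $\Psi\ge\zeta$.

\emph{Second estimate.} Insert $P=\pt\zeta-\Delta\zeta$, integrate by parts in time, and use $0<\zeta\le\Psi$:
\begin{align*}
\iint P\Psi^a&=\Big[\int_{\Td}\zeta\Psi^a\Big]_0^T-a\iint\zeta\Psi^{a-1}\pt\Psi-\iint\Psi^a\Delta\zeta\\
&\le\int_{\Td}\Psi^{a+1}(T)+\|\Psi\|_{2a}^a\big(a\|\pt\Psi\|_2+\|\Delta\zeta\|_2\big).
\end{align*}
This is bounded by \eqref{zeta}, \eqref{Psi} and \eqref{Psi2}.

\emph{Third estimate.} Again insert $P=\pt\zeta-\Delta\zeta$. The term $\iint\Delta\zeta\,|\nabla\Psi|^2/\Psi$ is bounded by \eqref{zeta} and \eqref{Psi}. For the other term put $\omega=\zeta/\Psi\in(0,1]$, so that $\nabla\omega=(\nabla\zeta-\omega\nabla\Psi)/\Psi$. Integrating by parts first in time and then in space,
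\begin{align*}
\iint\pt\zeta\,\frac{|\nabla\Psi|^2}{\Psi}
&=\Big[\int_{\Td}\omega|\nabla\Psi|^2\Big]_0^T+\iint\omega\,\pt\Psi\frac{|\nabla\Psi|^2}{\Psi}-2\iint\omega\nabla\Psi\cdot\nabla\pt\Psi\\
&=\Big[\int_{\Td}\omega|\nabla\Psi|^2\Big]_0^T+\iint\pt\Psi\Big(2\omega\Delta\Psi+2\frac{\nabla\zeta\cdot\nabla\Psi}{\Psi}-\omega\frac{|\nabla\Psi|^2}{\Psi}\Big).
\end{align*}
Since $2|\nabla\zeta||\nabla\Psi|/\Psi\le|\nabla\zeta|^2/\zeta+|\nabla\Psi|^2/\Psi$, the last bracket is bounded in $L^2(Q)$. Thus \eqref{zeta} and \eqref{Psi} bound the whole expression.

Finally, $2\theta=a(1-\theta)$, so
\[
Pb^\theta=\Big(\frac{Pb}{\Psi^2}\Big)^\theta\big(P\Psi^a\big)^{1-\theta}.
\]
H\"older's inequality and $b\le P/c_0$ give \eqref{gain}.
\end{proof}

\subsection{The density along particle paths}

The lower bound $\gamma\ge\frac{6d-4}{5d-2}$ is used only in the next lemma.

\begin{lemma}\label{l:flux}
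We have
\[
\iint_{\{\vr\le n\}}\vr\Big(|\vu|+\frac{|D_t\Psi|+|\Div\vu|}{\Psi}\Big)\le C .
\]
\end{lemma}

\begin{proof}
On $\{\vr\le n\}$, \eqref{b} and \eqref{theta} give $\vr\le2b^{(3+\theta)/4}\le2b$. Hence
\[
\iint_{\{\vr\le n\}}\vr\,\frac{|\pt\Psi|+|\Div\vu|}{\Psi}\le2\Big\|\frac b\Psi\Big\|_2\big(\|\pt\Psi\|_2+\|\Div\vu\|_2\big)\le C .
\]
For any function $v\ge0$, H\"older's inequality gives
\[
\iint_{\{\vr\le n\}}\vr|\vu|v\le2\,\big\|(b\Psi)^{1/2}v\big\|_2\,\big\|\Psi^{-1/2}\vu\big\|_4\,\big\|b^{(1+\theta)/4}\big\|_4\le C\Big(\iint P\Psi v^2\Big)^{1/2},
\]
where we used \eqref{zeta}, $\Psi\ge\zeta$ and \eqref{gain}. Take $v=1$ and $v=|\nabla\Psi|/\Psi$. In both cases the right-hand side is bounded by \eqref{three}; in the first case we use $\Psi\le\Psi^a$.
\end{proof}

Part (i) of Theorem \ref{th:n} follows from \eqref{b}, \eqref{gain} and Lemma \ref{l:flux}. For part (ii), define
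\[
A(y)=\int_0^T\Big(\mathbf 1_{\{\vr\le n\}}\frac{|D_t\Psi|+|\Div\vu|}{\Psi}\Big)(t,X(t,y))\,dt .
\]
The map $X(t,\cdot)$ pushes $\vr_{0,n}\,dy$ forward to $\vr(t)\,dx$, so Lemma \ref{l:flux} gives $\int_{\Td}\vr_{0,n}A\le C$. Let
\[
S_{n,j}=\{y\in\Td:\ \vr_{0,n}(y)\le j,\ \ \Psi(0,y)\le j,\ \ A(y)\le j\}.
\]
These sets increase with $j$. The functions $\vr_{0,n}$ and $\Psi(0)$ are bounded in $L^\gamma$ and $L^1$, respectively. By the inequalities of Chebyshev and H\"older,
\[
\int_{\Td\setminus S_{n,j}}\vr_{0,n}\le C\big(j^{1-\gamma}+j^{\frac1\gamma-1}+j^{-1}\big)\le Cj^{\frac1\gamma-1}.
\]

Now let $n>K_j$ and $y\in S_{n,j}$. Let $[0,t_*]$ be the largest initial subinterval of $[0,T]$ on which $\vr(t,X(t,y))\le n$. Along the path, for $t\le t_*$,
\[
\log\Psi\le\log j+A(y),\qquad\text{so}\qquad\Psi\le je^j .
\]
Since $D_t\log\vr=-\Div\vu$, it follows that on the same interval
\[
\log\vr\le\log j+je^jA(y)\le\log K_j .
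\]
Because $K_j<n$, continuity forces $t_*=T$. This proves \eqref{confine}, and Theorem \ref{th:n} follows. \qed

\section{Proof of Theorem \ref{th:main}}

We restore the index $n$, write $P_n=\pi_n(\vr_n)$, and pass to subsequences without relabelling.

\subsection{Convergence}

By Lemma \ref{l:psi}, $\psi_n$ is bounded in $L^2(0,T;W^{2,2})$ and $\pt\psi_n=\Delta\psi_n+P_n$ is bounded in $L^1(Q)$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}, $\psi_n\to\psi$ strongly in $L^2(0,T;W^{1,2})$. Also $\vh_n\to\vh=e^{t\Delta}\vu_0$ strongly in $L^2(0,T;W^{1,2})$. Hence $\vu_n\to\vu=\vh-\nabla\psi$ strongly in $L^2(Q)$, weakly in $L^2(0,T;W^{1,2})$, and weakly-$*$ in $L^\infty(0,T;L^2)$.

For $1\le R\le n$, the bounds \eqref{en-b} and \eqref{main-est} give
\begin{equation}\label{tails}
\sup_t\int_{\{\vr_n(t)>R\}}\vr_n(t)\le CR^{1-\gamma},\qquad\iint_{\{\vr_n>R\}}P_n\le CR^{-\theta\gamma}.
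\end{equation}
Since $\vr_n$ is bounded in $L^1(Q)$, it generates a Young measure \cite{Ba}. This is a family of probability measures $\nu_{t,x}$ on $[0,\infty)$ such that
\[
\beta(\vr_n)\rightharpoonup\Ov\beta:=\int\beta(s)\,d\nu_{t,x}(s)\qquad\text{weakly-$*$ in }L^\infty(Q)
\]
for every bounded continuous $\beta$. We use the bar for the $\nu$-mean of unbounded functions as well. By \eqref{tails} and the locally uniform convergence $\pi_n\to\pi$, for bounded continuous $\beta$ we have
\begin{equation}\label{weakL1}
\vr_n\rightharpoonup\vr:=\int s\,d\nu_{t,x}(s),\qquad\beta(\vr_n)P_n\rightharpoonup\Ov{\beta\pi}\qquad\text{weakly in }L^1(Q).
\end{equation}
In particular $\Ov\pi\in L^1(Q)$, and $\pt\psi=\Delta\psi+\Ov\pi\in L^1(Q)$.

\subsection{Limit passage in the continuity equation}

We use the following form of the theory of \cite{DL}; its proof is recalled in Section \ref{A:ren}. Equations with initial data are understood in the weak sense, as in \eqref{w:ren}.

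\begin{lemma}\label{l:DL}
Let $\vu\in L^2(0,T;W^{1,2})$, $f\in L^\infty(Q;\R^k)$, $f^0\in L^\infty(\Td;\R^k)$ and $g\in L^1(Q;\R^k)$. Suppose that $\pt f_i+\Div(f_i\vu)=g_i$ for $i=1,\dots,k$, with initial datum $f^0$. Then $f\in C([0,T];L^1)$ and $f(0)=f^0$. Moreover, for every $\Theta\in C^1(\R^k)$,
\[
\pt\Theta(f)+\Div(\Theta(f)\vu)=\nabla\Theta(f)\cdot g+\big(\Theta(f)-f\cdot\nabla\Theta(f)\big)\Div\vu ,
\]
with initial datum $\Theta(f^0)$.
\end{lemma}

For $n>K_j$ define $m_{n,j}$ by
\[
m_{n,j}(t,X_n(t,y))=\vr_n(t,X_n(t,y))\,\mathbf 1_{S_{n,j}}(y).
\]
Then $m_{n,j}(t)\,dx$ is the push-forward of $\mathbf 1_{S_{n,j}}\vr_{0,n}\,dy$ by the flow. Hence $m_{n,j}$ solves the continuity equation with velocity $\vu_n$. With $\varepsilon_j=Cj^{1/\gamma-1}$, \eqref{confine} gives
\[
0\le m_{n,j}\le K_j,\qquad m_{n,j}\le\vr_n\mathbf 1_{\{\vr_n\le n\}},\qquad\int_{\Td}(\vr_n-m_{n,j})(t)\le\varepsilon_j\quad\text{for all }t .
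\]
Along a diagonal subsequence, $m_{n,j}$ and $m_{n,j}(0)$ converge weakly-$*$ in $L^\infty$ to $m_j$ and $m_j^0$ for every $j$. Since $\vu_n\to\vu$ strongly, $m_j$ solves $\pt m_j+\Div(m_j\vu)=0$ with datum $m_j^0$. We also have
\begin{equation}\label{mj}
0\le m_j\le m_{j+1}\le\vr,\qquad m_j\le K_j,\qquad\int_{\Td}(\vr-m_j)(t)\le\varepsilon_j\quad\text{for a.e. }t .
\end{equation}
Thus $m_j\uparrow\vr$ almost everywhere, and in the same way $m_j^0\uparrow\vr_0$.

By \eqref{en-b} and \eqref{main-est}, the quantities $\|m_j\|_{L^\infty(0,T;L^\gamma)}$ and $\|m_j\vu\|_1$ are bounded independently of $j$. Monotone convergence gives $\vr\in L^\infty(0,T;L^\gamma)$ and $\vr\vu\in L^1(Q)$. By Lemma \ref{l:DL}, each $m_j$ belongs to $C([0,T];L^1)$. The convergence in \eqref{mj} is uniform in time, so
\[
\vr\in C([0,T];L^1)\cap C_{\rm weak}([0,T];L^\gamma),\qquad\vr(0)=\vr_0 .
\]
Lemma \ref{l:DL} also shows that $m_j$ satisfies \eqref{w:ren}, with datum $m_j^0$, for all the functions $\beta$ listed in Definition \ref{d:weak}. Letting $j\to\infty$ by dominated convergence, we obtain \eqref{w:ren} for $\vr$.

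\subsection{Strong convergence of the density}

\subsubsection*{Step 1: The weights}

Put $w_j=(2m_j-\vr)_+$. By \eqref{mj},
\begin{equation}\label{wj}
0\le w_j\le K_j,\qquad\vr<2K_j\ \text{ on }\{w_j>0\},\qquad w_j\uparrow\vr\ \text{ a.e.}
\end{equation}
We claim that $\pt w_j+\Div(w_j\vu)=0$, with the bounded datum $(2m_j^0-\vr_0)_+$.

For every $i$, the function $2m_j-m_i$ is a bounded solution of this equation. Apply Lemma \ref{l:DL} with $\Theta(s)=(s_+^2+\eta^2)^{1/2}$, for which $0\le\Theta-s\Theta'\le\eta$. Letting $\eta\to0$ shows that $(2m_j-m_i)_+$ is a solution. These functions are bounded by $2K_j$ and converge to $w_j$ as $i\to\infty$, which proves the claim.

\subsubsection*{Step 2: An inequality for the defect}

Let
\[
\Phi(r)=\frac1{1+r},\qquad B(r)=r\Phi'(r)-\Phi(r)=-\frac{1+2r}{(1+r)^2},\qquad f=\Ov\Phi-\Phi(\vr).
\]
Since $\vr$ is the mean of $\nu$, we have
\begin{equation}\label{D}
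f=\int D(s,\vr)\,d\nu(s),\qquad D(s,r):=\Phi(s)-\Phi(r)-\Phi'(r)(s-r)=\frac{(s-r)^2}{(1+s)(1+r)^2}.
\end{equation}
Thus $0\le f\le1$, and $f(t,x)=0$ only if $\nu_{t,x}$ is a Dirac mass.

Let $\Ov{B\Div\vu}$ denote the weak limit of $B(\vr_n)\Div\vu_n$ in $L^2(Q)$. Pass to the limit in the equation for $\Phi(\vr_n)$, and subtract \eqref{w:ren} with $\beta=\Phi$. Since $\vr_{0,n}\to\vr_0$ strongly, the result is
\begin{equation}\label{f-eq}
\pt f+\Div(f\vu)=g:=B(\vr)\Div\vu-\Ov{B\Div\vu}\in L^2(Q),\qquad f(0)=0 .
\end{equation}
The following effective viscous flux identity is proved in Section \ref{A:evf}.

\begin{lemma}\label{l:evf}
Almost everywhere in $Q$,
\[
\Ov{B\Div\vu}-\Ov B\Div\vu=\Ov{B\pi}-\Ov B\,\Ov\pi .
\]
\end{lemma}

It allows us to write
\begin{equation}\label{g}
g=\big(\Ov B-B(\vr)\big)\big(\Ov\pi-\pi(\vr)-\Div\vu\big)-\int\big(B(s)-B(\vr)\big)\big(\pi(s)-\pi(\vr)\big)\,d\nu(s).
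\end{equation}
We estimate the two terms in turn. First, $B''(r)=\big(1-\frac{3r}{1+r}\big)\Phi''(r)$, so both functions $2\Phi\pm B$ are convex. Jensen's inequality gives
\begin{equation}\label{B1}
|\Ov B-B(\vr)|\le2f .
\end{equation}
Second, for every $R>0$ there is $C_R$ such that
\begin{equation}\label{B2}
-\big(B(s)-B(r)\big)\big(\pi(s)-\pi(r)\big)\le C_RD(s,r)\qquad\text{for }0\le r\le R,\quad s\ge0 .
\end{equation}
To see this, note that $-1\le B<0$ and $0\le B'\le1$, and distinguish two cases.
\begin{itemize}[leftmargin=*]
\item If $s\le R+1$, then by \eqref{P2} the left-hand side is at most
\[
L_{R+1}(s-r)^2\le L_{R+1}(R+2)^3D(s,r).
\]
\item If $s>R+1$, the left-hand side is at most $\max_{[0,R]}\pi$, because $\pi(s)\ge0$. Here $s-r\ge1$ and $1+s\le(R+2)(s-r)$, so $D(s,r)\ge(R+2)^{-3}$.
\end{itemize}
Combining \eqref{D} and \eqref{g}--\eqref{B2}, and enlarging $C_R$, we obtain
\begin{equation}\label{g-est}
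g\le\big(2|\Div\vu|+2\Ov\pi+C_R\big)f\qquad\text{a.e. on }\{\vr\le R\}.
\end{equation}

\subsubsection*{Step 3: Vanishing of the defect}

Fix $j$ and $\delta>0$. Apply Lemma \ref{l:DL} to the pair $(w_j,f)$, with a function $\Theta$ that equals $w\log(1+f/\delta)$ for $w,f\ge0$. Then $\Theta=\Theta(w_j,f)$ vanishes initially and satisfies
\[
\pt\Theta+\Div(\Theta\vu)=\frac{w_j\,(g-f\Div\vu)}{\delta+f}\le K_j\big(3|\Div\vu|+2\Ov\pi+C_{2K_j}\big),
\]
by \eqref{wj} and \eqref{g-est}. The right-hand side is integrable and does not depend on $\delta$. Hence
\[
\sup_{\delta>0}\iint w_j\log\Big(1+\frac f\delta\Big)<\infty ,
\]
and letting $\delta\to0$ shows that $f=0$ a.e.\ on $\{w_j>0\}$. Since $w_j\uparrow\vr$, we get $f=0$ a.e.\ on $\{\vr>0\}$. On $\{\vr=0\}$, the measure $\nu_{t,x}$ lives on $[0,\infty)$ and has mean zero, so it is the Dirac mass at $0$.

Thus $\nu_{t,x}=\delta_{\vr(t,x)}$ almost everywhere, and $\vr_n\to\vr$ in measure. Along a subsequence the convergence holds almost everywhere. By \eqref{tails},
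\begin{equation}\label{strong}
\vr_n\to\vr\quad\text{and}\quad P_n\to\pi(\vr)\qquad\text{strongly in }L^1(Q).
\end{equation}

\subsection{Velocity equation and energy inequality}

By \eqref{strong} we may pass to the limit in \eqref{eq:2}, which gives \eqref{w:vel}. Since $\vu\in L^\infty(0,T;L^2)$, this equation implies $\vu\in C_{\rm weak}([0,T];L^2)$ and $\vu(0)=\vu_0$. Fatou's lemma applied to \eqref{main-est} gives $\pi(\vr)\vr^{\theta\gamma}\in L^1(Q)$.

We have $\Pi_n\ge-C$ and $\Pi_n\to\Pi$ locally uniformly. Hence \eqref{en-n}, \eqref{idn}, Fatou's lemma and weak lower semicontinuity give \eqref{w:en} for almost every $\tau$. Both $\int_{\Td}|\vu(\tau)|^2$ and $\int_{\Td}\Pi(\vr(\tau))$ are lower semicontinuous in $\tau$, the latter because $\vr\in C([0,T];L^1)$. So \eqref{w:en} holds for every $\tau$. The same facts give
\[
\limsup_{\tau\to0}\frac12\int_{\Td}|\vu(\tau)|^2\le E_0-\liminf_{\tau\to0}\int_{\Td}\Pi(\vr(\tau))\le\frac12\int_{\Td}|\vu_0|^2 .
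\]
Therefore $\vu(\tau)\to\vu_0$ strongly in $L^2$, and the proof of Theorem \ref{th:main} is complete. \qed

\appendix
\section{Appendix}

\subsection{Existence for fixed $n$}\label{A:exist}

Constants in this subsection may depend on $n$. The function $\mathsf p(\sigma)=\pi_n(e^\sigma)$ is smooth, bounded and globally Lipschitz on $\R$. Let $\vh=e^{t\Delta}\vu_{0,n}$. In terms of $z=\log\vr-\psi$ and $\vu=\vh-\nabla\psi$, we solve
\begin{align}
\pt\psi-\Delta\psi&=\mathsf p(z+\psi),&\psi(0)&=0,\label{fp1}\\
\pt z+\vu\cdot\nabla z&=-\mathsf p(z+\psi)-\Div\vh-\vu\cdot\nabla\psi,&z(0)&=\log\vr_{0,n}.\label{fp2}
\end{align}
The advantage of this form is that \eqref{fp2} contains no second derivatives of $\psi$.

Let $\mathcal K=\{q\in C(\Ov Q):\|q\|_\infty\le\sup|\mathsf p|\}$. Given $q\in\mathcal K$, put
\[
\psi(t)=\int_0^te^{(t-s)\Delta}q(s)\,ds,\qquad \vu=\vh-\nabla\psi .
\]
By the heat kernel bounds, $\psi$ and $\nabla\psi$ are bounded and H\"older continuous on $\Ov Q$, uniformly in $q$. Also
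\[
|\nabla\psi(t,x)-\nabla\psi(t,y)|\le C\int_0^T\min\Big\{\frac1{\sqrt s},\frac{|x-y|}s\Big\}ds\le C|x-y|\log\Big(e+\frac1{|x-y|}\Big).
\]
By Osgood's lemma, exactly one integral curve of $\vu$ passes through each point $(t,x)$. It depends on $(t,x)$ in a H\"older continuous way, with exponent and constant independent of $q$. Along these curves, \eqref{fp2} is an ordinary differential equation which is globally Lipschitz in $z$ and has H\"older continuous coefficients. By Gronwall's lemma, its solution $z$ is bounded in some space $C^\alpha(\Ov Q)$, uniformly in $q$.

Define $\mathcal Tq=\mathsf p(z+\psi)$. Then $\mathcal T$ maps $\mathcal K$ into a relatively compact subset of $\mathcal K$. It is continuous: uniform convergence of $q$ implies uniform convergence of $\psi$ and $\nabla\psi$, then of the integral curves by Osgood's lemma, and then of $z$ by Gronwall's lemma. Schauder's theorem gives a fixed point $q\in C^\alpha(\Ov Q)$.

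Suppose that $q\in C([0,T];C^{k,\alpha}(\Td))$ for some $k\ge0$ and $\alpha\in(0,1)$. Then $\psi\in C([0,T];C^{k+2,\alpha'})$ and $\vu\in C([0,T];C^{k+1,\alpha'})$ for $0<\alpha'<\alpha$. Consequently the flow, its inverse, $z$ and $q=\mathsf p(z+\psi)$ belong to $C([0,T];C^{k+1,\alpha''})$ for $0<\alpha''<\alpha'$. By induction, $\psi$ and $z$ are smooth in $x$, and \eqref{fp1}--\eqref{fp2} give smoothness in $t$.

Finally put $\vr=e^{z+\psi}>0$. Then
\[
D_t\log\vr=\pt\psi-\mathsf p(z+\psi)-\Div\vh=\Delta\psi-\Div\vh=-\Div\vu ,
\]
which is \eqref{eq:1}. Taking the gradient of \eqref{fp1} gives \eqref{eq:2} with pressure $\pi_n$. \qed

\subsection{Proof of Lemma \ref{l:DL}}\label{A:ren}

Let the superscript $\epsilon$ denote mollification in $x$. Then $f^\epsilon\in W^{1,1}(0,T;C^1(\Td))$, $f^\epsilon(0)=(f^0)^\epsilon$, and
\[
\pt f_i^\epsilon+\Div(f_i^\epsilon\vu)=g_i^\epsilon+r_i^\epsilon,\qquad r_i^\epsilon=\Div(f_i^\epsilon\vu)-\big(\Div(f_i\vu)\big)^\epsilon .
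\]
Since $f\in L^\infty(Q)$ and $\vu\in L^1(0,T;W^{1,1})$, the commutator lemma \cite[Lemma II.1]{DL} gives $r^\epsilon\to0$ in $L^1(Q)$. The chain rule for $|f_i^\epsilon-f_i^{\epsilon'}|$ yields
\[
\sup_t\|(f_i^\epsilon-f_i^{\epsilon'})(t)\|_{L^1(\Td)}\le\|(f_i^\epsilon-f_i^{\epsilon'})(0)\|_{L^1(\Td)}+\|g_i^\epsilon-g_i^{\epsilon'}\|_1+\|r_i^\epsilon-r_i^{\epsilon'}\|_1 .
\]
Hence $f^\epsilon$ converges in $C([0,T];L^1)$. The chain rule also gives the asserted equation for $\Theta(f^\epsilon)$, with $g^\epsilon+r^\epsilon$ in place of $g$. As $f^\epsilon$ is uniformly bounded, we may let $\epsilon\to0$. \qed

\subsection{Proof of Lemma \ref{l:evf}}\label{A:evf}

By \eqref{psi} and its limit,
\begin{equation}\label{divu}
\Div\vu_n=\Div\vh_n+P_n-\pt\psi_n,\qquad\Div\vu=\Div\vh+\Ov\pi-\pt\psi .
\end{equation}
Since $\Div\vh_n\to\Div\vh$ strongly in $L^2(Q)$ and \eqref{weakL1} holds, it suffices to prove that
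\begin{equation}\label{goal}
\iint\phi\,B(\vr_n)\,\pt\psi_n\to\iint\phi\,\Ov B\,\pt\psi\qquad\text{for every }\phi\in C_c^\infty(Q).
\end{equation}
The functions $B$ and $rB'$ are bounded. For smooth $\chi$, identity \eqref{ren} with the test function $\phi\chi$ and the bound \eqref{en-b} give
\begin{equation}\label{dual}
\Big|\iint\phi\,B(\vr_n)\,\pt\chi\Big|\le C_\phi\|\chi\|_{L^2(0,T;W^{1,2})},
\end{equation}
with $C_\phi$ independent of $n$.

Let $\psi^\eta$ be a space-time mollification of $\psi$, extended by zero outside $(0,T)$. As $\eta\to0$, we have $\psi^\eta\to\psi$ in $L^2(0,T;W^{1,2})$ and $\pt\psi^\eta\to\pt\psi$ in $L^1(\operatorname{supp}\phi)$. Taking $\chi=\psi_n-\psi^\eta$ in \eqref{dual} and using the strong convergence of $\psi_n$, we obtain
\[
\limsup_{n\to\infty}\Big|\iint\phi\,B(\vr_n)\,\pt\psi_n-\iint\phi\,\Ov B\,\pt\psi^\eta\Big|\le C_\phi\|\psi-\psi^\eta\|_{L^2(0,T;W^{1,2})}.
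\]
Letting $\eta\to0$ proves \eqref{goal}. \qed

\end{document}
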